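\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Hfin}{\mathcal{H}^{\mathrm{fin}}}
\newcommand{\Un}{\mathcal{U}}
\newcommand{\g}{\gamma}
\newcommand{\diff}{\mathrm{Diff}_+}
\newcommand{\vect}{\mathrm{Vect}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof that positive energy representations extend\\ to Sobolev diffeomorphisms of the circle}
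\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carpi, Del Vecchio, Iovieno and Tanimoto proved that positive energy projective unitary representations of $\diff(S^1)$ extend continuously to the Sobolev diffeomorphism groups $\D^s(S^1)$, $s>3$, and that direct sums of irreducibles extend at the level of the universal covers. We deduce both statements from one elementary estimate on smooth diffeomorphisms. The argument works for every $s>\frac32$, and so includes the $C^2$-diffeomorphisms. The covariance of conformal nets and of their representations follows in the same range.
\end{abstract}

\section{Introduction}

The group $\diff(S^1)$ of smooth orientation preserving diffeomorphisms of the circle acts on the state space of a chiral conformal field theory by a projective unitary representation with positive energy. Such representations are well understood. They are obtained by integrating unitary representations of the Virasoro algebra \cite{GW85,TL99}, and there are no others \cite{Carpi04,CKLW18}. Since the stress-energy tensor can be smeared with certain non-smooth vector fields \cite{CW05}, one expects some non-smooth diffeomorphisms to be represented too.

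This was confirmed by Carpi, Del Vecchio, Iovieno and Tanimoto \cite{CDIT21} for the groups $\D^s(S^1)$ of diffeomorphisms of Sobolev class $H^s$, $s>3$. They transform the stress-energy tensor of an irreducible representation by a non-smooth diffeomorphism, verify the Virasoro relations for the result, and obtain the required unitary as an intertwiner. To pass to direct sums, they match the cocycles of the summands by means of a continuous fragmentation of Sobolev diffeomorphisms and Weiner's local equivalence theorem \cite{Weiner17}. We know of no other proof for general central charge. For certain representations with integer central charge, Fock space methods reach $C^3$-diffeomorphisms \cite{Vromen13} and $\D^s(S^1)$, $s>2$ \cite{DIT20}.

Here we prove directly that the given representation $U$ of the smooth group is continuous in the $H^s$-topology, so that it extends by density. The exponential of a vector field $f$ moves a finite energy vector, up to a phase, by at most a constant times $\|f\|_{H^{3/2}}$. We join the identity $\iota$ to a nearby diffeomorphism $\iota+u$ by the polygonal path through the dyadic Fourier partial sums of $u$. The displacements along the edges are bounded by a geometric series, whose sum is a constant times $\|u\|_{H^s}$. This treats reducible and irreducible representations together, and it involves no non-smooth vector fields, Schwarzian derivatives, cocycles or fragmentation. It also works in the whole range $s>\frac32$ in which $\D^s(S^1)$ is defined. To our knowledge, the case $\frac32<s\le3$ is new for general central charge.

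We rely on two standard results, both of which are also used in \cite{CDIT21}: positive energy representations of the \emph{smooth} group come from the Virasoro algebra \cite{CKLW18}, and $\D^s(S^1)$ is a topological group \cite{IKT13}. Our tools have precedents. The bound on vector fields is an easy case of the energy bounds of \cite{GW85}. Product integrals along paths are used in \cite{TL99,HT25} to integrate Virasoro representations, and lengths of such paths in the space of states are studied in the physics literature, see e.g.\ \cite{FH20}. The dyadic decomposition is that of Littlewood and Paley. Our contribution is the choice of path and the resulting estimate, Proposition \ref{pr:estimate}.

Section \ref{preliminaries} fixes the notation and collects the background. The extension theorem is proved in Section \ref{extension} and applied to conformal nets in Section \ref{conformal}. Section \ref{outlook} discusses the threshold $s=\frac32$.

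\section{Preliminaries}\label{preliminaries}

\subsection{\texorpdfstring{$\diff(S^1)$}{Diff(S1)} and the Virasoro algebra}\label{smooth}

\paragraph{The diffeomorphism group.}
Functions on $S^1$ are regarded as $2\pi$-periodic functions on $\RR$, and $\vect(S^1)=C^\infty(S^1,\RR)$. For $s\ge0$ we put
\[
 \hat f_n=\frac1{2\pi}\int_0^{2\pi}f(\theta)e^{-in\theta}\,d\theta,\qquad
 \|f\|_{H^s}^2=\sum_{n\in\ZZ}(1+n^2)^s|\hat f_n|^2 .
\]
Let $\iota$ be the identity map of $\RR$. We write $G$ for the universal cover of $\diff(S^1)$. It is the group, under composition, of smooth maps $\g:\RR\to\RR$ with $\g'>0$ and $\g-\iota$ periodic, and it carries the $C^\infty$-topology. Note that $G$ is convex. The kernel of the covering map $\g\mapsto\mathring\g$ is the central subgroup $Z=\{\iota+2\pi k:k\in\ZZ\}$. The time-one map of the flow of $f\in\vect(S^1)$ is denoted by $\Exp(f)\in G$. For time-dependent vector fields there is the classical product formula.

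\begin{lemma}\label{lm:product}
Let $f_t(\theta)$ be real and smooth on $[0,1]\times S^1$, and let $\varphi_t$ solve $\partial_t\varphi_t=f_t\circ\varphi_t$, $\varphi_0=\iota$. Then, in $G$,
\[
 \varphi_1=\lim_{n\to\infty}\Exp\big(\tfrac1nf_{(n-1)/n}\big)\cdots\Exp\big(\tfrac1nf_{1/n}\big)\Exp\big(\tfrac1nf_0\big).
\]
\end{lemma}
\begin{proof}
The product equals $\varphi_{n,1}$, where $\varphi_{n,t}$ is the flow of $f_{n,t}:=f_{\lfloor nt\rfloor/n}$. Since $f_{n,t}-f_t=O(1/n)$ uniformly, Gronwall's inequality gives $\varphi_{n,1}\to\varphi_1$ uniformly. For $r\ge1$, the derivative $y=\partial_\theta^r\varphi_{n,t}$ satisfies $\partial_ty=(f_{n,t}'\circ\varphi_{n,t})y+P$, where $P$ is a polynomial in the derivatives of orders $1,\dots,r-1$ with coefficients bounded independently of $n$. By induction and Gronwall's inequality, each of these derivatives is bounded independently of $n$. The Arzel\`a--Ascoli theorem now gives convergence in $C^\infty$.
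\end{proof}

\paragraph{Positive energy representations.}
The unitary group $\Un(\Hil)$ of a Hilbert space carries the strong operator topology, and $q:\Un(\Hil)\to\Un(\Hil)/\TT$ is the quotient map. A (strongly continuous, unitary) \textbf{projective representation} of a topological group is a continuous homomorphism $U$ into $\Un(\Hil)/\TT$. We write $W\in U(\g)$ if $q(W)=U(\g)$.

On the universal cover of $\mathrm{PSL}(2,\RR)$, a projective representation of $G$ lifts uniquely to a unitary representation \cite{Bargmann54}. Let $L_0$ be the generator of the rotations in this lift, and $\Hfin$ the linear span of its eigenvectors. The representation has \textbf{positive energy} if $L_0\ge0$. Representations of $\diff(S^1)$ are viewed as representations of $G$ that are trivial on $Z$.

The space $\Hfin$ is dense exactly when $e^{2\pi iL_0}$ has pure point spectrum. This holds in the two cases treated in \cite{CDIT21}.
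\begin{itemize}
\item If $U$ is a representation of $\diff(S^1)$, then $e^{2\pi iL_0}$ is a scalar.
\item If $U$ is a direct sum of irreducible representations of $G$, then $e^{2\pi iL_0}$ is a scalar on each summand, by Schur's lemma. Indeed, as $Z$ is central, the group commutator of $e^{2\pi iL_0}$ with $U(\g)$ is a character of $G$, and $G$ is perfect.\footnote{The group $\diff(S^1)$ is simple \cite[Remark 1.7]{Milnor84}, and $Z$ lies in the universal cover of $\mathrm{PSL}(2,\RR)$, which is perfect.}
\end{itemize}

\paragraph{The stress-energy tensor.}
We quote the following from \cite[Section 3.2, Theorem 3.4]{CKLW18}; see also \cite{GW85,TL99} and \cite[Appendix]{Carpi04}.

\begin{proposition}\label{pr:virasoro}
Let $U$ be a positive energy projective representation of $G$ with $\Hfin$ dense. Then $L_0$ is part of a family of operators $L_n:\Hfin\to\Hfin$, $n\in\ZZ$, such that, for a constant $c\ge0$,
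\[
 [L_n,L_m]=(n-m)L_{n+m}+\tfrac c{12}(n^3-n)\delta_{n+m,0},\qquad
 \langle\xi,L_n\eta\rangle=\langle L_{-n}\xi,\eta\rangle .
\]
For $f\in\vect(S^1)$, the series $\sum_n\hat f_nL_n$ converges on $\Hfin$ to an essentially self-adjoint operator, and its closure $T(f)$ satisfies $e^{iT(f)}\in U(\Exp(f))$.
\end{proposition}

\begin{lemma}\label{lm:bound}
For each $\xi\in\Hfin$ there is a constant $C_\xi$ such that $\|T(f)\xi\|\le C_\xi\|f\|_{H^{3/2}}$ for all $f\in\vect(S^1)$.
\end{lemma}
\begin{proof}
We may assume that $L_0\xi=h\xi$. The vectors $L_n\xi\in\ker(L_0-h+n)$ are mutually orthogonal, so $\|T(f)\xi\|^2=\sum_n|\hat f_n|^2\|L_n\xi\|^2$. For $n>h$, positivity of the energy gives $L_n\xi=0$, and hence
\[
 \|L_{-n}\xi\|^2=\langle\xi,[L_n,L_{-n}]\xi\rangle=\big(2nh+\tfrac c{12}(n^3-n)\big)\|\xi\|^2 .
\]
Thus $\|L_n\xi\|^2=O(|n|^3)$ as $|n|\to\infty$.
\end{proof}

\subsection{Groups of Sobolev diffeomorphisms}\label{sobolev}

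Let $s>\frac32$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:embedding}
 \sum_n|n||\hat u_n|\le b_s\|u\|_{H^s},\qquad b_s:=\Big(\sum_n n^2(1+n^2)^{-s}\Big)^{1/2}<\infty ,
\end{equation}
so functions of class $H^s$ are $C^1$. Let $G^s$ be the set of maps $\g=\iota+u$ with $u$ real and periodic, $\|u\|_{H^s}<\infty$ and $\g'>0$. We give it the metric $\|\g_1-\g_2\|_{H^s}$. It is the universal cover of $\D^s(S^1)=G^s/Z$. Under composition, $\D^s(S^1)$, and hence $G^s$, is a topological group; see \cite[Theorem B.2]{IKT13}, and the main text of that memoir for integer $s$.

The subgroup $G$ is dense in $G^s$. Indeed, take smooth functions $g_n\ge0$ with integral $1$ and support in $[-\frac1n,\frac1n]$, and put
\begin{equation}\label{eq:mollify}
 \g_n=\iota+(\g-\iota)*g_n .
\end{equation}
Then $\g_n$ is smooth, $\g_n'=\g'*g_n>0$, and $\g_n\to\g$ in $G^s$ by dominated convergence of the Fourier coefficients.

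\subsection{Projective representations}\label{projective}

For a nonempty finite set $F\subset\Hil$ and $x\in\Un(\Hil)/\TT$, let
\[
 |x|_F=\min_{W\in x}\,\max_{\xi\in F}\|W\xi-\xi\| .
\]
The same phase is used for all the vectors of $F$, which is why direct sums will need no separate treatment. For unitaries, $\|VW\xi-\xi\|\le\|V\xi-\xi\|+\|W\xi-\xi\|$ and $\|W^*\xi-\xi\|=\|W\xi-\xi\|$. Therefore
\begin{equation}\label{eq:subadditive}
 |xy|_F\le|x|_F+|y|_F,\qquad |x^{-1}|_F=|x|_F .
\end{equation}
Let $F$ range over the finite subsets of a dense subspace. The sets $\{x:|x|_F<\varepsilon\}$ are the images under the open map $q$ of basic strong neighborhoods of $1$, so they form a base of open neighborhoods of the unit. Together with \eqref{eq:subadditive}, this shows that $|\cdot|_F$ is continuous.

The next lemma expresses the well-known completeness of $\Un(\Hil)/\TT$ in its two-sided uniformity. We include a proof.

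\begin{lemma}\label{lm:dense}
Let $K_0$ be a dense subgroup of a metrizable topological group $K$. A homomorphism $U:K_0\to\Un(\Hil)/\TT$ that is continuous at the unit, in the topology of $K$, extends uniquely to a projective representation of $K$.
\end{lemma}
\begin{proof}
Let $V$ be unitary, $\xi,\eta$ unit vectors and $\lambda\in\TT$. From $|\lambda-1|\le\|\lambda V\eta-\eta\|+\|V\eta-\eta\|$ and $\|V\xi-\xi\|\le\|\lambda V\xi-\xi\|+|\lambda-1|$ we get
\begin{equation}\label{eq:phase}
 \|V\xi-\xi\|\le2|q(V)|_{\{\xi,\eta\}}+\|V\eta-\eta\| .
\end{equation}
Let $k_n\in K_0$ converge to $k\in K$. Then $U(k_m^{-1}k_n)$ and $U(k_mk_n^{-1})$ tend to the unit as $m,n\to\infty$. Fix a unit vector $\eta$. After passing to a subsequence, we can choose $W_n\in U(k_n)$ successively so that $\|W_{n+1}\eta-W_n\eta\|\le2^{-n}$. Then $W_n\eta$ converges to a unit vector $\zeta$, and $W_n^*\zeta\to\eta$. Apply \eqref{eq:phase} to $W_m^*W_n$, and also to $W_mW_n^*$ with $\zeta$ in place of $\eta$. It follows that $W_n\xi$ and $W_n^*\xi$ are Cauchy for every $\xi$, so $W_n$ converges strongly to a unitary $W$.

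For any sequence $k_n'\to k$ in $K_0$ we have $U(k_n')=U(k_n)U(k_n^{-1}k_n')\to q(W)$. Hence $U(k):=q(W)$ is well defined, extends $U$, and is multiplicative. If $|U(\cdot)|_F\le\varepsilon$ on $O\cap K_0$, with $O$ an open neighborhood of the unit, then the same bound holds on $O$. So the extension is continuous. It is unique by density.
\end{proof}

\section{Extension of the representations to Sobolev diffeomorphisms}\label{extension}

\subsection{An estimate on smooth diffeomorphisms}

Let $U$ be a positive energy projective representation of $G$ with $\Hfin$ dense. Fix a nonempty finite set $F\subset\Hfin$ and put
\[
 \ell(\g)=|U(\g)|_F,\qquad C=\max_{\xi\in F}C_\xi .
\]
The function $\ell$ is subadditive, invariant under inversion and continuous in the $C^\infty$-topology. Since $\|e^{iT(f)}\xi-\xi\|\le\|T(f)\xi\|$, Proposition \ref{pr:virasoro} and Lemma \ref{lm:bound} give
\begin{equation}\label{eq:exp}
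 \ell(\Exp(f))\le C\|f\|_{H^{3/2}},\qquad f\in\vect(S^1).
\end{equation}
Nothing else about $U$ enters the estimate. We first bound the growth of $\ell$ along a segment whose endpoints are given by trigonometric polynomials. Let $a=\sum_{k\ge0}(k+1)^{3/2}2^{-k}$.

\begin{lemma}\label{lm:segment}
Let $N\ge1$ be an integer, and let $p_0,p_1$ be real trigonometric polynomials of degree less than $N$ with $|p_0'|,|p_1'|\le\frac12$. Then
\[
 \ell(\iota+p_1)\le\ell(\iota+p_0)+aCN^{3/2}\|p_1-p_0\|_{H^0}.
\]
\end{lemma}
\begin{proof}
For $t\in[0,1]$ let $\g_t=\iota+(1-t)p_0+tp_1\in G$ and $\varphi_t=\g_t^{-1}\g_0$. Differentiating $\g_t\circ\varphi_t=\g_0$ in $t$, we find
\[
 \partial_t\varphi_t=f_t\circ\varphi_t,\qquad\text{where}\quad f_t=\frac{v}{\g_t'},\quad v=p_0-p_1 .
\]
By Lemma \ref{lm:product}, the continuity and subadditivity of $\ell$, and \eqref{eq:exp},
\[
 \ell(\g_1)-\ell(\g_0)\le\ell(\varphi_1)\le C\sup_{t\in[0,1]}\|f_t\|_{H^{3/2}} .
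\]
Put $w=1-\g_t'$. Then $|w|\le\frac12$, so $f_t=\sum_{k\ge0}vw^k$. The term $vw^k$ has $H^0$-norm at most $2^{-k}\|v\|_{H^0}$. It is a trigonometric polynomial of degree less than $(k+1)N$, so its frequencies $n$ satisfy $1+n^2\le(k+1)^2N^2$. Therefore
\[
 \|f_t\|_{H^{3/2}}\le\sum_{k\ge0}\big((k+1)N\big)^{3/2}\,2^{-k}\|v\|_{H^0}=aN^{3/2}\|v\|_{H^0}. \qedhere
\]
\end{proof}

\begin{proposition}\label{pr:estimate}
Let $s>\frac32$. If $\g\in G$ and $\|\g-\iota\|_{H^s}\le1/(2b_s)$, then
\[
 \ell(\g)\le\frac{2^saC}{1-2^{3/2-s}}\,\|\g-\iota\|_{H^s}.
\]
\end{proposition}
\begin{proof}
Let $u=\g-\iota$, $p_{-1}=0$ and $p_j(\theta)=\sum_{|n|<2^j}\hat u_ne^{in\theta}$ for $j\ge0$. By \eqref{eq:embedding}, $|p_j'|\le\frac12$ for all $j$. As $u$ is smooth, $\iota+p_j\to\g$ in $G$. Applying Lemma \ref{lm:segment} to $p_{j-1},p_j$ with $N=2^j$ and summing, we obtain
\begin{equation}\label{eq:besov}
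 \ell(\g)=\lim_{j\to\infty}\ell(\iota+p_j)\le aC\sum_{j\ge0}2^{3j/2}\|p_j-p_{j-1}\|_{H^0}.
\end{equation}
The frequencies of $p_j-p_{j-1}$ satisfy $(1+n^2)^{1/2}\ge2^{j-1}$, so $\|p_j-p_{j-1}\|_{H^0}\le2^{-(j-1)s}\|u\|_{H^s}$. Summing the geometric series gives the claim.
\end{proof}

\subsection{The extension}

\begin{theorem}\label{th:main}
Let $s>\frac32$.
\begin{enumerate}
\item[(a)] Every positive energy projective unitary representation of $\diff(S^1)$ has a unique extension to a strongly continuous projective unitary representation of $\D^s(S^1)$.
\item[(b)] The same holds for the universal covers $G\subset G^s$ whenever $\Hfin$ is dense, and in particular for direct sums of irreducible positive energy representations.
\end{enumerate}
\end{theorem}
\begin{proof}
(b) By Proposition \ref{pr:estimate}, for every finite $F\subset\Hfin$ we have $|U(\g)|_F\to0$ as $\g\in G$ tends to $\iota$ in the topology of $G^s$. Since $\Hfin$ is dense, $U$ is continuous at $\iota$ in that topology. Now apply Lemma \ref{lm:dense} to $G\subset G^s$.

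(a) Regard $U$ as a representation of $G$ that is trivial on $Z$. Then $\Hfin$ is dense, and the extension given by (b) descends to $G^s/Z=\D^s(S^1)$. Uniqueness follows from density.
\end{proof}

By density, the extension has the same closed invariant subspaces as $U$. In particular it is irreducible if $U$ is.

\begin{corollary}
Theorem \ref{th:main} also holds for the groups $\diff^k(S^1)$ of $C^k$-diffeomorphisms, $k\ge2$, and for their universal covers.
\end{corollary}
\begin{proof}
Restrict the extension along the continuous inclusion $\diff^k(S^1)\subset\D^2(S^1)$, or along its lift. Uniqueness holds because \eqref{eq:mollify} converges in $C^k$ when $\g$ is $C^k$.
\end{proof}

\begin{remark}
For $s>3$, uniqueness shows that our extension is the one constructed in \cite{CDIT21}. That paper also describes its action on the stress-energy tensor. We make no claim about this action for $s\le3$.
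\end{remark}

\section{Conformal nets and diffeomorphism covariance}\label{conformal}

An interval is a nonempty, non-dense, connected open subset of $S^1$. A \textbf{conformal net} assigns to each interval $I$ a von Neumann algebra $\A(I)$ on a fixed Hilbert space, which carries a positive energy projective representation $U$ of $\diff(S^1)$. We refer to \cite{CKLW18} for the axioms and use only the following properties. The algebra $\A(I)$ increases with $I$. It is generated by the $\A(J)$ with $\overline J\subset I$ (additivity, see \cite{FJ96}). Finally, for $\g\in\diff(S^1)$,
\begin{equation}\label{eq:net}
 \Ad U(\g)(\A(I))=\A(\g I),\qquad \Ad U(\g)|_{\A(I)}=\mathrm{id}\ \text{ if }\ \g|_I=\mathrm{id}.
\end{equation}
We keep the symbol $U$ for the extension. If $\g_n\to\g$ in $\D^s(S^1)$, then $\Ad U(\g_n)(x)\to\Ad U(\g)(x)$ strongly for every bounded $x$. As in \cite[Section 4]{CDIT21}, covariance then follows by approximation.

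\begin{proposition}\label{pr:net}
For every conformal net and every $s>\frac32$, the relations \eqref{eq:net} hold for all $\g\in\D^s(S^1)$.
\end{proposition}
\begin{proof}
Let $\g_n\to\g$ be obtained by applying \eqref{eq:mollify} to a lift of $\g$, and let $x\in\A(J)$ with $\overline J\subset I$. For large $n$ we have $\g_nJ\subset\g I$, so $\Ad U(\g_n)(x)\in\A(\g I)$. Taking the limit and using additivity, we get $\Ad U(\g)(\A(I))\subset\A(\g I)$. The same inclusion for $\g^{-1}$ gives equality. If $\g$ is the identity on $I$, then $\g_n$ is the identity on $J$ for large $n$. Hence $\Ad U(\g)(x)=x$, and additivity again concludes the proof.
\end{proof}

\subsection*{Representations of conformal nets}

A locally normal representation $\rho$ of the net is a family of normal representations $\rho_I$ of the $\A(I)$ on one Hilbert space, compatible with inclusions. It is known \cite{DFK04,Weiner06,Gui21} that there is a positive energy projective representation $U^\rho$ of $G$, by unitaries in $\rho(\A):=\bigvee_I\rho_I(\A(I))$, such that
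\begin{equation}\label{eq:rep}
 \Ad U^\rho(\g)(\rho_I(x))=\rho_{\mathring\g I}\big(\Ad U(\mathring\g)(x)\big),\qquad x\in\A(I).
\end{equation}
Let $L_0^\rho$ be its generator of rotations. By \eqref{eq:rep}, $e^{2\pi iL_0^\rho}$ is central in $\rho(\A)$. It therefore has pure point spectrum if $\rho$ is a direct sum of irreducibles.

\begin{proposition}
Let $s>\frac32$ and suppose that $e^{2\pi iL_0^\rho}$ has pure point spectrum. Then $U^\rho$ extends to $G^s$, and \eqref{eq:rep} holds for all $\g\in G^s$. The resulting action on $\rho(\A)$ factors through $\D^s(S^1)$.
\end{proposition}
\begin{proof}
The extension exists by Theorem \ref{th:main}(b). Take $\g_n\to\g$ as in \eqref{eq:mollify} and $x\in\A(J)$ with $\overline J\subset I$. For large $n$,
\[
 \Ad U^\rho(\g_n)(\rho_I(x))=\rho_{\mathring\g I}\big(\Ad U(\mathring\g_n)(x)\big).
\]
A normal representation is strongly continuous on bounded sets, so \eqref{eq:rep} follows for this $x$. By Proposition \ref{pr:net}, both sides of \eqref{eq:rep} are normal representations of $\A(I)$, and by additivity they agree. The right-hand side depends only on $\mathring\g$, which gives the last assertion.
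\end{proof}

\section{Outlook}\label{outlook}

If $c>0$, then $U$ is not continuous in the $H^s$-topology for any $0\le s<\frac32$. To see this, let $f_n(\theta)=2n^{-3/2}\cos n\theta$. We have $\Exp(tf_n)(\theta)=n^{-1}\Exp(2tn^{-1/2}\cos)(n\theta)$, and so $\|\Exp(tf_n)-\iota\|_{H^s}=O(n^{s-3/2})$ for fixed $t$. Let $\xi$ be a unit vector with $L_0\xi=h\xi$, let $n>h$, and put $d_n=2nh+\frac c{12}(n^3-n)$. The Virasoro relations give
\[
 \langle\xi,T(f_n)\xi\rangle=0,\qquad \|T(f_n)\xi\|^2=\frac{d_n}{n^3}\to\frac c{12},\qquad
 \|T(f_n)^2\xi\|^2=\frac{3d_n^2+2n^2d_n}{n^6}=O(1).
\]
By Taylor's formula, $\limsup_n|\langle\xi,e^{itT(f_n)}\xi\rangle|\le1-\frac c{24}t^2+O(t^3)<1$ for small $t>0$. Thus $U(\Exp(tf_n))$ does not tend to the unit.

We do not settle what happens at the critical exponent. The sum in \eqref{eq:besov} is the norm of $\g-\iota$ in the Besov space $B^{3/2}_{2,1}$, which is strictly smaller than $H^{3/2}$. In view of Lemma \ref{lm:bound}, the natural group to consider there is that of the Weil--Petersson homeomorphisms, which are the absolutely continuous ones with $\log\g'\in H^{1/2}$ \cite{Shen18}. Their derivatives need not be bounded, so Lemma \ref{lm:segment} would have to be replaced by an estimate along different paths.

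\end{document}
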